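\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,braket,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title{Interacting Thermofield Double States\\ in Group Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

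\begin{abstract}
Group field theories describe quantum geometry as a many-body system of polyhedra. The thermofield double states known in these theories are Gaussian and need a positive one-particle generator, a condition that group translations violate. In this paper we construct thermofield double states of interacting $SU(2)$ group field theories exactly, at every temperature and with arbitrarily large spins. The interactions are melonic and couple each spin label to finitely many others. We show that the locally normal Kubo-Martin-Schwinger states are in bijection with the Gibbs measures of a classical model of Young diagrams, and we give a necessary and sufficient condition for their existence. For a translation flow with a quartic coupling $\lambda$, they exist at $\beta>0$ precisely when $\lambda>0$. The thermal vacua have explicit Schmidt decompositions, are not Gaussian, and generate algebras of type III. For equilateral tetrahedra the state is unique, and we determine its number of quanta and its entanglement entropy at large spin.
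\end{abstract}

\section{Introduction}
If spacetime is assembled from discrete building blocks, its thermal properties should follow from the statistical mechanics of those blocks. Group field theory (GFT) is a convenient setting for this idea. It began as a generating functional for simplicial amplitudes \cite{Bou92,Oog92}. It was later rewritten as a second quantization of loop quantum gravity, in which a bosonic field creates quantum polyhedra \cite{Ori16}. The operator version has a Weyl algebra \cite{KOT18}, so equilibrium can be defined by the Kubo-Martin-Schwinger (KMS) condition \cite{HHW67} for any flow, even when there is no time variable.

Kotecha and Oriti \cite{KO18} proposed the translations of the group manifold as such a flow. Guo \cite{Guo19} associated thermofield double (TFD) states with these flows, using Ojima's modular formulation of thermo field dynamics \cite{Oji81}. The main result there, Theorem 3.5, brings a squeezed vacuum into the form
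\begin{equation}\label{guo}
\sqrt{1-e^{-\beta\epsilon}}\,\sum_{N\ge0}e^{-N\beta\epsilon/2}\ket{N}\ket{\tilde N},
\end{equation}
where $\epsilon$ is one eigenvalue of the translation generator. Assanioussi and Kotecha \cite{AK20} constructed such vacua in all modes at once for positive one-body generators, and Calcinari and Gielen \cite{CG23} studied general Gaussian states. Recent operator treatments of interacting GFT use a Bogoliubov approximation \cite{CDO26} or a Gaussian truncation \cite{CGOP26}.

These TFD states have two limitations. They describe free quanta, and \eqref{guo} is normalizable only if $\beta\epsilon>0$. A translation generator has arbitrarily large eigenvalues of both signs, so \eqref{guo} cannot be extended to all of its modes. The same obstruction is familiar for rigidly rotating scalar fields \cite{DO03}.

In this paper we remove both limitations together. We add to the translation generator the melonic interactions of tensorial GFT \cite{COR14}, and obtain the following results.
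\begin{enumerate}
\item[(i)] We classify the locally normal KMS states and decide exactly when they exist (Theorems \ref{class} and \ref{exist}). Any repulsive quartic coupling, however small, gives equilibrium states for every translation at every $\beta>0$.
\item[(ii)] We give the TFD vector and its modular operators explicitly (Theorem \ref{tfd}). The states of \cite{Guo19,AK20} appear at zero coupling. At positive coupling the state is not a squeezed vacuum.
\item[(iii)] For interacting translation flows, the algebra generated by any of these states is of type III (Theorem \ref{type}).
\item[(iv)] For equilateral tetrahedra we find the large-spin form of the state and its entanglement entropy (Theorem \ref{shape}).
\end{enumerate}
Our standing restriction is that each spin label interacts with finitely many others. It holds for the unmodified quartic interaction on polyhedra whose face spins have bounded ratios. It also holds on the space of all polyhedra when the interaction has finite range in the spins.

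Several tools are borrowed. In tensor quantum mechanics, melonic interactions are known to be Casimir operators \cite{KMPT18}, and related Hamiltonians have been diagonalized with Young diagrams \cite{BGR20}. The reduction of commuting interactions to classical labels is the idea of Bravyi and Vyalyi \cite{BV05}; see \cite{FM04} for quantum Markov chains. Detecting the type through asymptotically central eigenoperators goes back to \cite{AW68,Con73}. KMS states of infinite Bose-Hubbard systems are constructed in \cite{DLL25} by other methods.

Sec.~\ref{s2} defines the interacting flows and determines their equilibrium states. Sec.~\ref{s3} constructs the TFD states and finds the type of their algebras. Sec.~\ref{s4} treats equilateral tetrahedra, and Sec.~\ref{s5} lists what remains open.

\section{Interacting group field theories and Gibbs states}\label{s2}
Let $G=SU(2)$ and $n\ge2$. The one-polyhedron space $\cH$ consists of the functions in $L^2(G^n)$ that are invariant under diagonal right multiplication. This is the closure constraint. By the Peter-Weyl theorem,
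\[
\cH=\bigoplus_s\cH_s,\qquad \cH_s=V_{j_1}\otimes\dots\otimes V_{j_n}\otimes I_s .
\]
Here $V_j$ is the spin-$j$ representation, of dimension $d_j=2j+1$. The \emph{labels} $s=(j_1,\dots,j_n)$ are those with a nonzero intertwiner space $I_s$. We call $c\in\{1,\dots,n\}$ a \emph{colour}. We write $\cF_s$ for the bosonic Fock space over $\cH_s$ and $N_s$ for its number operator.

Left translations act on the factors $V_{j_c}$. Up to conjugation, a one-parameter group of them has the generator $\sum_cx_cJ_3^{(c)}$ with $x_c\ge0$. We consider the one-particle operators
\begin{equation}
h_s=\sum_cx_cJ_3^{(c)}+\kappa_s,\qquad e_s=\min\operatorname{spec}h_s,
\end{equation}
where $\kappa_s$ is any Hermitian operator on $I_s$. It can represent a mass, a Laplacian, an area or a volume. A pure translation has $\kappa=0$ and $e_s=-\sum_cx_cj_c$.

The quartic melonic interaction of colour $c$ is
\begin{equation}\label{melon}
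\mathsf W_c=\frac12\int d\mathbf g\,d\mathbf g'\;\phi^\dag(\mathbf g)\phi^\dag(\mathbf g')\phi(\mathbf g'_{[c]})\phi(\mathbf g_{[c]}),
\end{equation}
where $(\mathbf g_{[c]},\mathbf g'_{[c]})$ is the pair $(\mathbf g,\mathbf g')$ with $g_c$ and $g'_c$ exchanged. In other words, $\mathsf W_c$ is the sum over pairs of quanta of an operator $T_c$, the compression of this exchange to $\cH\otimes\cH$.

\begin{lemma}\label{closure}
$T_c$ vanishes on $\cH_s\otimes\cH_{s'}$ unless $j_c=j'_c$. If $j_c=j_c'=j$, it is $1/d_j$ times the flip of the two colour-$c$ factors $V_j$.
\end{lemma}
\begin{proof}
Write the $c$-th copy of $L^2(G)$ as $\bigoplus_jV_j\otimes V_j^*$, with right translations acting on $V_j^*$. Decompose the other copies under diagonal right translations as $\bigoplus_jV_j\otimes\mathcal X_j$. Then $\cH$ is spanned by vectors $\xi\otimes\varepsilon_j\otimes\chi$, where $\xi\in V_j$, $\chi\in\mathcal X_j$ and $\varepsilon_j=d_j^{-1/2}\sum_ab_a^*\otimes b_a$ for an orthonormal basis $b_a$. The exchange maps the product of two such vectors to
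\[
(d_jd_{j'})^{-1/2}\sum_{a,a'}(\xi'\otimes b_{a'}^*\otimes b_a\otimes\chi)\otimes(\xi\otimes b_a^*\otimes b_{a'}\otimes\chi').
\]
The invariant part of $b_{a'}^*\otimes b_a$ is $\delta_{jj'}\delta_{aa'}d_j^{-1/2}\varepsilon_j$. The total coefficient is therefore $\delta_{jj'}\,d_j^{-1}\cdot d_j\cdot d_j^{-1}$.
\end{proof}

Thus $\mathsf W_c$ conserves every $N_s$. On the quanta with $j_c=j$ it is $1/d_j$ times the sum of all transpositions of their factors $V_j$. Let $\mathbb S_Y(V_j)$ be the irreducible $U(V_j)$-module of a Young diagram $Y$ with at most $d_j$ rows. The sum of transpositions acts on the corresponding isotypic component as $\sum_{b\in Y}\ct(b)$, where the content $\ct(b)$ of a box is its column index minus its row index \cite{Mac95}. This suggests the following class of models.

\begin{definition}\label{model}
Let $\cS$ be a nonempty set of labels. For each colour $c$, choose a partition of $\cS$ into finite \emph{cells} on which $j_c$ is constant, and a potential $U_c:[-1,\infty)\to\mathbb R$. Cells of different colours count as different. The label $s$ lies in the cells $v_1(s),\dots,v_n(s)$.

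Let $v$ be a cell of colour $c$ and spin $j$, and put $d_v=d_j$. The group $U(V_j)$ acts on the colour-$c$ factors of the quanta with labels in $v$. Let $Y_v$ be the diagram labelling its isotypic components, and let $L_v$ be the total $J_3$ of this action. The formal generator of the flow is
\begin{equation}\label{H}
H=\sum_{s\in\cS}K_s+\sum_vH_v,\qquad K_s=d\Gamma(\kappa_s),\qquad H_v=x_cL_v+W_v,
\end{equation}
where $d\Gamma$ denotes second quantization and
\[
W_v=\sum_{b\in Y_v}U_c\bigl(\ct(b)/d_v\bigr).
\]
We put $U_c^\infty=\sup U_c\in(-\infty,\infty]$ and $U^\infty=\sum_cU_c^\infty$. The potentials are \emph{admissible} if each $U_c$ is bounded below and $U_c(y)\to U_c^\infty$ as $y\to\infty$.
\end{definition}
Constants are admissible, and so are polynomials with positive leading coefficient. The quartic interaction is $U_c(y)=\lambda_cy$.

\begin{example}\label{regular}
Fix $R\ge1$ and let $\cS$ consist of the labels with $\max_cd_{j_c}\le R\min_cd_{j_c}$. The level sets of $j_c$ in $\cS$ are finite, and we take them as cells. By Lemma \ref{closure}, the Fock space of these quanta is invariant under $d\Gamma(h)+\sum_c\lambda_c\mathsf W_c$, and \eqref{H} with $U_c(y)=\lambda_cy$ is exactly the restriction of this operator. The case $R=1$ gives the equilateral quanta used in GFT cosmology \cite{OSW16}. For $n=2$ it is the whole theory.
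\end{example}

\begin{example}
Let $\cS$ contain all labels, and take as cells of colour $c$ the joint level sets of $j_c$ and $\lfloor(j_1+\dots+j_n)/R\rfloor$. Then polyhedra interact when their total spins lie in the same shell of width $R$. Cells with one label each give the part of \eqref{melon} that is diagonal in the labels.
\end{example}

\subsection{Algebraic formulation of the interacting flow}
For finite $B\subset\cS$, let $\cF_B=\bigotimes_{s\in B}\cF_s$ and $\fA_B=\mathcal B(\cF_B)$. The elements of these algebras are called local, and $\fA$ is their $C^*$-inductive limit. It contains the Weyl operators of all test functions with finitely many labels. A state is \emph{locally normal} if it is normal on each $\fA_B$. By the Stone-von Neumann theorem, such states correspond to the regular states of this Weyl algebra.

Schur-Weyl duality, applied to each colour, gives
\begin{equation}\label{SW}
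\begin{gathered}
\cF_s=\bigoplus_{\sigma_s}\ \bigotimes_c\mathbb S_{\sigma_{s,c}}(V_{j_c})\otimes M_{\sigma_s},\\
M_{\sigma_s}=\bigl([\sigma_{s,1}]\otimes\dots\otimes[\sigma_{s,n}]\otimes I_s^{\otimes N}\bigr)^{\mathfrak S_N}.
\end{gathered}
\end{equation}
Here $\sigma_s=(\sigma_{s,1},\dots,\sigma_{s,n})$ is a tuple of diagrams of a common size $N=N_s$, and $[\sigma_{s,c}]$ is the irreducible representation of the symmetric group $\mathfrak S_N$. We keep only the nonzero summands. Each is finite-dimensional, and there are finitely many for each $N$.

A \emph{configuration} is a family $\sigma=(\sigma_s)_{s\in\cS}$. For a cell $v$ of colour $c$ and spin $j$, put
\[
\cR_v(\sigma)=\bigotimes_{s\in v}\mathbb S_{\sigma_{s,c}}(V_j).
\]
Every term of \eqref{H} preserves the configuration. Within a configuration, $K_s$ acts on $M_{\sigma_s}$ and $H_v$ acts on $\cR_v(\sigma)$. These are distinct tensor factors, so all the terms commute.

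Let $\partial B$ be the finite set of labels outside $B$ that share a cell with a label of $B$. For a configuration $\eta$ on $\partial B$, let $P_\eta$ be its projection. The range of $P_\eta$ in $\cF_{B\cup\partial B}$ has the tensor factor
\begin{equation}\label{K}
\begin{split}
\cK_{B,\eta}&=\cF_B\otimes\bigotimes_{v\cap B\ne\emptyset}\ \bigotimes_{s\in v\setminus B}\mathbb S_{\eta_{s,c(v)}}(V_{j(v)})\\
&=\bigoplus_{\sigma_B}\ \bigotimes_{s\in B}M_{\sigma_s}\otimes\bigotimes_{v\cap B\ne\emptyset}\cR_v(\sigma_B,\eta),
\end{split}
\end{equation}
where $c(v)$ and $j(v)$ are the colour and spin of $v$. We obtain type I algebras
\[
\cN_B=\bigoplus_\eta\mathcal B(\cK_{B,\eta}),\qquad \fA_B\subset\cN_B\subset\fA_{B\cup\partial B}.
\]
The operator $H_B=\sum_{s\in B}K_s+\sum_{v\cap B\ne\emptyset}H_v$ is a direct sum of Hermitian matrices, hence self-adjoint with an eigenbasis. On the range of $P_\eta$ it acts as an operator $H_{B,\eta}$ on $\cK_{B,\eta}$. The remaining terms of \eqref{H} commute with $\cN_B$. Therefore
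\begin{equation}
\alpha_t(A)=e^{itH_B}Ae^{-itH_B},\qquad A\in\cN_B,
\end{equation}
is unchanged when $B$ is enlarged. It defines a group of automorphisms of $\fA$ that leaves every $\cN_B$ invariant.

\subsection{KMS condition and Gibbs states}
We fix $\beta>0$. Negative $\beta$ corresponds to replacing $H$ by $-H$.

\begin{definition}
A \emph{KMS state} is a locally normal state $\omega$ with the following property. For all local $A,A'$ there is a bounded continuous function $F$ on the strip $0\le\operatorname{Im}z\le\beta$, holomorphic inside, with $F(t)=\omega(A\alpha_t(A'))$ and $F(t+i\beta)=\omega(\alpha_t(A')A)$.
\end{definition}
Put $Z_{B,\eta}=\Tr e^{-\beta H_{B,\eta}}$ and, when this is finite, $\rho_{B,\eta}=e^{-\beta H_{B,\eta}}/Z_{B,\eta}$.

\begin{lemma}\label{gibbs}
Let $\omega$ be a KMS state and $\omega(P_\eta)>0$. Then $Z_{B,\eta}<\infty$, and
\begin{equation}\label{G}
\omega(QA)=\omega(QP_\eta)\Tr(\rho_{B,\eta}A),\qquad A\in\mathcal B(\cK_{B,\eta}),
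\end{equation}
for every local projection $Q$ commuting with $\cN_B$. Conversely, a locally normal state is KMS if it satisfies \eqref{G} with $Q=1$ for all $B$ and all $\eta$ with $\omega(P_\eta)>0$.
\end{lemma}
\begin{proof}
Let $f_{ab}$ be the matrix units of an eigenbasis of $H_{B,\eta}$, with eigenvalues $E_a$. Since $\alpha_t(f_{ab})=e^{it(E_a-E_b)}f_{ab}$, the KMS condition for the pair $(QA,f_{ab})$ gives
\[
\omega(Qf_{ab}A)=e^{-\beta(E_a-E_b)}\omega(QAf_{ab}).
\]
Taking $A=f_{bb}$ shows that $\omega(Qf_{ab})=0$ for $a\ne b$. Taking $A=f_{ba}$ shows that $e^{\beta E_a}\omega(Qf_{aa})$ is independent of $a$. Normality now gives $Z_{B,\eta}<\infty$ and \eqref{G}.

Conversely, any two local observables lie in some $\cN_B$. On $\cN_B$ the state is a countable convex combination of Gibbs states. Their KMS functions are bounded by $\|A\|\|A'\|$, so the combination converges uniformly to the required function.
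\end{proof}

We now introduce the classical model. Its weights are the positive numbers
\begin{equation}\label{weights}
\begin{split}
m_s(\sigma_s)&=\Tr_{M_{\sigma_s}}e^{-\beta K_s},\\
z_v(\sigma)&=\Tr_{\cR_v(\sigma)}e^{-\beta H_v}\\
&=\sum_Y\mathrm c^Y_v(\sigma)\;\mathrm s_Y(e^{\beta x_cj},e^{\beta x_c(j-1)},\dots,e^{-\beta x_cj})\prod_{b\in Y}e^{-\beta U_c(\ct(b)/d_v)}.
\end{split}
\end{equation}
Here $\mathrm s_Y$ is the Schur polynomial and $\mathrm c_v^Y(\sigma)$ is the Littlewood-Richardson multiplicity of $\mathbb S_Y$ in $\cR_v(\sigma)$. By \eqref{K}, the probability of $\sigma_B$ in the state $\rho_{B,\eta}$ is
\begin{equation}\label{spec}
\gamma_B(\sigma_B|\eta)=\frac1{Z_{B,\eta}}\prod_{s\in B}m_s(\sigma_s)\prod_{v\cap B\ne\emptyset}z_v(\sigma_B,\eta).
\end{equation}
A probability measure $\mu$ on configurations is a \emph{Gibbs measure} if, for every finite $B$, almost surely $Z_{B,\eta}<\infty$ and the conditional law of $\sigma_B$ given the configuration outside $B$ is \eqref{spec}.

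\begin{theorem}\label{class}
The map that sends a state to the joint law of the commuting observables $\sigma_s$ is an affine bijection from the KMS states onto the Gibbs measures.
\end{theorem}
\begin{proof}
Let $\omega$ be KMS, with law $\mu$. In \eqref{G}, let $A$ project onto a value of $\sigma_B$, and let $Q$ project onto a configuration on a finite set outside $B$. This shows that $\mu$ is a Gibbs measure. With $Q=1$, equation \eqref{G} expresses $\omega$ on each $\cN_B$ in terms of $\mu$, so the map is injective.

Now let $\mu$ be a Gibbs measure. Given $\sigma$ and $A\in\fA_B$, compress $A$ to the block $\sigma_B$ of \eqref{SW}. The result acts on finitely many of the spaces $M_{\sigma_s}$ and $\cR_v(\sigma)$. Let $\omega_\sigma(A)$ be its expectation in the product of the density matrices $e^{-\beta K_s}/m_s$ and $e^{-\beta H_v}/z_v$. This number is unchanged when $B$ is enlarged, and it depends only on the restriction of $\sigma$ to $B\cup\partial B$. Hence
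\[
\omega=\int\omega_\sigma\,d\mu(\sigma)
\]
is a locally normal state with law $\mu$. By \eqref{K}, $\rho_{B,\eta}$ is the direct sum of the same product density matrices, with weights $\gamma_B(\sigma_B|\eta)$. The Gibbs property of $\mu$ therefore gives \eqref{G} with $Q=1$, and $\omega$ is KMS.
\end{proof}

To decide existence we need bounds that do not depend on the boundary configuration. Let $\underline U_c(y)=\inf_{y'\ge y}U_c(y')$ and
\[
p_s(N)=\binom{N+\dim\cH_s-1}{N}\exp\Bigl\{-\beta\sum_{k=0}^{N-1}\Bigl[e_s+\sum_c\underline U_c\bigl(k/d_{j_c}^2-1\bigr)\Bigr]\Bigr\}.
\]

\begin{lemma}\label{sandwich}
Let $Z_N$ be the contribution of $N_s=N$ to $Z_{\{s\},\eta}$. For every $\eta$ and $N\ge1$,
\[
e^{-\beta N(e_s+U^\infty)}\le Z_N/Z_0\le p_s(N).
\]
\end{lemma}
\begin{proof}
Let $v=v_c(s)$ and $d=d_v$. Define $Y_v^0$ and $W_v^0$ in the same way as $Y_v$ and $W_v$, but without the quanta of label $s$. Writing $\cK_{\{s\},\eta}=\cF_s\otimes\cR$, we have
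\[
H_{\{s\},\eta}=H^0+d\Gamma(h_s)+\sum_c\bigl(W_{v_c(s)}-W^0_{v_c(s)}\bigr),
\]
where $H^0$ acts on $\cR$ and $Z_0=\Tr_\cR e^{-\beta H^0}$.

The observables $Y_v$ and $Y_v^0$ commute. By Pieri's rule, $Y_v$ consists of $Y_v^0$ and $N$ further boxes. In a diagram with at most $d$ rows, the contents are at least $1-d$ and each value occurs at most $d$ times. List the further boxes by increasing content, as $k=0,\dots,N-1$. The $k$-th has content at least $1-d+\lfloor k/d\rfloor\ge k/d-d$. Thus
\[
\sum_{k=0}^{N-1}\underline U_c(k/d^2-1)\le W_v-W_v^0\le NU_c^\infty .
\]
The trace of the exponential of a Hermitian matrix is monotone in the matrix. Finally, the trace of $e^{-\beta d\Gamma(h_s)}$ on $\operatorname{Sym}^N\cH_s$ lies between $e^{-\beta Ne_s}$ and $e^{-\beta Ne_s}\dim\operatorname{Sym}^N\cH_s$.
\end{proof}

\begin{theorem}\label{exist}
For admissible potentials, a KMS state exists if and only if
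\begin{equation}\label{crit}
e_s+U^\infty>0\qquad\text{for every }s\in\cS .
\end{equation}
Condition \eqref{crit} is necessary for arbitrary potentials. Call two labels adjacent if they share a cell. If the resulting graph has only finite components, there is at most one KMS state.
\end{theorem}
\begin{proof}
A KMS state has $Z_{\{s\},\eta}<\infty$ for some $\eta$. The lower bound in Lemma \ref{sandwich} then forces \eqref{crit}.

Assume admissibility and \eqref{crit}. Then $p_s(N+1)/p_s(N)\to e^{-\beta(e_s+U^\infty)}<1$, so $\sum_Np_s(N)<\infty$. Summing over the labels of $B$ one at a time, Lemma \ref{sandwich} shows that all $Z_{B,\eta}$ are finite.

Let $\mu_B$ be the measure \eqref{spec} with all labels outside $B$ empty. Conditioning on the labels other than $s$ gives
\begin{equation}\label{tail}
\mu_B(N_s=N)\le p_s(N)
\end{equation}
for all $B$. Each value of $N_s$ allows finitely many $\sigma_s$, so the family $\mu_B$ is tight. Along a sequence of sets increasing to $\cS$, all finite marginals converge to those of a probability measure $\mu$.

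Let $B'$ and $B''\supset\partial B'$ be disjoint finite sets. For $B\supset B'$, the product form of \eqref{spec} gives
\[
\mu_B(\sigma_{B'},\sigma_{B''})=\gamma_{B'}(\sigma_{B'}|\sigma_{\partial B'})\,\mu_B(\sigma_{B''}).
\]
These identities pass to the limit, so $\mu$ is a Gibbs measure. Theorem \ref{class} gives a KMS state.

A finite component has empty boundary. If all components are finite, the only possible Gibbs measure is therefore the product of their measures \eqref{spec}.
\end{proof}

All Gibbs measures satisfy \eqref{tail}, so under \eqref{crit} they form a compact convex set. In particular, extremal KMS states exist.

\begin{corollary}\label{rescue}
Let $\cS$ be infinite, $\kappa=0$, all $x_c>0$ and $U_c(y)=\lambda y$. For each $\beta>0$, a KMS state exists if and only if $\lambda>0$.
\end{corollary}
\begin{proof}
For $\lambda>0$ the potentials are admissible and $U^\infty=\infty$. For $\lambda\le0$ we have $U^\infty=n|\lambda|$, whereas $e_s=-\sum_cx_cj_c$ is unbounded below on $\cS$.
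\end{proof}
For $U_c=0$, condition \eqref{crit} is the positivity assumption of \cite{AK20}. A pure translation violates it at every label.

\section{Thermo field dynamics of interacting group fields}\label{s3}
From now on the potentials are admissible. Let $\omega$ be a KMS state with Gibbs measure $\mu$ and GNS triple $(\mathfrak H,\pi,\Omega)$, and let $\cM=\pi(\fA)''$. We omit $\pi$ from the notation. As in \cite{Oji81,Guo19}, the tilde system is the commutant $\cM'$.

\subsection{Thermofield double states}
Equation \eqref{K} provides an explicit eigenbasis $\ket{\eta,a}$ of $H_{B,\eta}$. The index $a$ consists of:
\begin{itemize}
\item a configuration $\sigma_B$;
\item for each $s\in B$, an eigenvector of $K_s$ in $M_{\sigma_s}$, with eigenvalue $k_s$;
\item for each cell $v$ meeting $B$, a copy of a module $\mathbb S_{Y_v}$ in $\cR_v(\sigma_B,\eta)$, and in it a weight vector with $L_v=l_v$.
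\end{itemize}
The eigenvalue is
\begin{equation}\label{energy}
E_a=\sum_{s\in B}k_s+\sum_{v\cap B\ne\emptyset}\Bigl[x_{c(v)}l_v+\sum_{b\in Y_v}U_{c(v)}\bigl(\ct(b)/d_v\bigr)\Bigr].
\end{equation}

\begin{theorem}\label{tfd}
The vector $\Omega$ is cyclic and separating for $\cM$. The subspaces $\mathfrak H_B=\overline{\cN_B\Omega}$ have dense union, and there are unitary identifications
\[
\mathfrak H_B\cong\bigoplus_{\mu(\eta)>0}\cK_{B,\eta}\otimes\tilde\cK_{B,\eta}
\]
under which $\cN_B$ acts on the first factors and
\begin{equation}\label{TFD}
\Omega=\sum_\eta\sqrt{\frac{\mu(\eta)}{Z_{B,\eta}}}\ \sum_ae^{-\beta E_a/2}\ket{\eta,a}\ket{\widetilde{\eta,a}} .
\end{equation}
Each $\mathfrak H_B$ reduces the modular operator $\Delta$ and the modular conjugation $\mathcal J$. On it, $\Delta=\bigoplus_\eta e^{-\beta(H_{B,\eta}-\tilde H_{B,\eta})}$, and $\mathcal J$ is the antiunitary exchange of the two copies.
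\end{theorem}
\begin{proof}
Density follows from $\fA_B\subset\cN_B$. Identify $\cK\otimes\tilde\cK$ with the Hilbert-Schmidt operators on $\cK$. By \eqref{G}, the map
\[
A\Omega\mapsto\bigoplus_\eta\sqrt{\mu(\eta)}\,A_\eta\,\rho_{B,\eta}^{1/2},\qquad A=(A_\eta)\in\cN_B,
\]
is isometric. Its range is dense because each $\rho_{B,\eta}$ is injective. The image of $\Omega$ is \eqref{TFD}.

By \eqref{G}, $\omega$ is invariant under the flow. The implementing unitary group acts on $\mathfrak H_B$ as $\bigoplus_\eta e^{it(H_{B,\eta}-\tilde H_{B,\eta})}$, so it is strongly continuous and extends $\alpha$ to $\cM$. The KMS condition extends from the local observables to $\cM$ by Kaplansky's density theorem and the three-lines theorem.

A normal KMS state of a von Neumann algebra has a separating GNS vector, and its modular group is $t\mapsto\alpha_{-\beta t}$ \cite[Cor.~5.3.9, Thm.~5.3.10]{BR97}. This gives $\Delta$. The relation $\mathcal JA\Omega=\Delta^{1/2}A^*\Omega$ then shows that $\mathcal J$ sends $A_\eta\rho_{B,\eta}^{1/2}$ to its adjoint.
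\end{proof}

If $U_c=0$ and $h>0$, the Gibbs operator factorizes over the eigenmodes of $h$, and $\Omega$ is the product of the squeezed vacua \eqref{guo}. An interaction changes the character of the state.

\begin{proposition}
If $U^\infty=\infty$, the restriction of $\omega$ to $\fA_{\{s\}}$ is not Gaussian, for any $s$. Hence no Bogoliubov transformation produces $\Omega$ from the doubled Fock vacuum.
\end{proposition}
\begin{proof}
By \eqref{G}, this restriction is faithful and invariant under the phase rotations $e^{i\theta N_s}$. Its number distribution is bounded by $p_s(N)$, which decays faster than any exponential. A phase-invariant Gaussian state is a product of geometric distributions in suitable modes. It can have such a tail only if it is the vacuum, which is not faithful.
\end{proof}

\subsection{The type of the thermal algebra}
Let $\mathsf j_v$ be the total $SU(2)$ spin of $\cR_v$. We call the cell $v$ \emph{excited} if $\mathsf j_v\ne0$. The observables $\sigma_s$, $\mathsf j_v$ and $L_v$ commute with one another and are invariant under the flow. We write $\PP$ for their joint law in $\omega$.

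\begin{lemma}\label{excited}
If $\cS$ is infinite and $\kappa=0$, then almost surely infinitely many cells are excited.
\end{lemma}
\begin{proof}
Fix a finite set $\mathcal T$ of cells, and let $\mathsf A$ be the event that no cell outside $\mathcal T$ is excited. It suffices to show that $\PP(\mathsf A)=0$. We consider only labels none of whose cells is in $\mathcal T$, which excludes finitely many.

Let $\mathsf F_s$ be the event that $\mathsf j_{v_c(s)}=j_c$ for all $c$ and that no other cell outside $\mathcal T$ is excited. These events are pairwise disjoint. Indeed, if $s\ne s'$, we may assume that $j_c>0$ and $j_c\ne j'_c$ for some $c$. Then $v_c(s)$ is excited on $\mathsf F_s$ but not on $\mathsf F_{s'}$.

We claim that, with a constant $C$ independent of $s$,
\begin{equation}\label{two}
\PP(\mathsf A,\ \text{the cells of $s$ contain no quanta})\le C\,\PP(\mathsf F_s),\qquad
\PP(\mathsf A,\ N_s\ge1)\le C\,\PP(\mathsf F_s).
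\end{equation}
The conditions on the cells that do not contain $s$ are a decreasing limit of local projections commuting with $\cN_{\{s\}}$. By \eqref{G}, it is enough to compare Boltzmann weights in each $\cK_{\{s\},\eta}$.

For the first bound, $\eta$ is empty and the vacuum has weight $1$. The states with one quantum have the spins required by $\mathsf F_s$. Their total weight is at least $e^{-\beta\sum_cU_c(0)}$.

For the second bound, let $\cK_N$ be the subspace $N_s=N$, and let $W_N$ be the restriction of $\sum_cW_{v_c(s)}$ to it. For $N\ge1$, $\cK_N$ is a submodule of $\cK_{N-1}\otimes\cH_s$ under $\prod_cU(V_{j_c})$. Define the interaction on the larger module through its diagrams in the same way. By Pieri's rule it is at least $W_{N-1}+U_{\min}$, where $U_{\min}=\sum_c\inf U_c$. The $L_v$ vanish on $G^n$-invariant vectors. The weight of the states of $\cK_N$ with no excited cell is therefore
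\[
\Tr_{\cK_N^{G^n}}e^{-\beta W_N}
\le e^{-\beta U_{\min}}\Tr_{(\cK_{N-1}\otimes\cH_s)^{G^n}}e^{-\beta W_{N-1}}
=e^{-\beta U_{\min}}\dim I_s\;\Tr_{\mathcal Q}e^{-\beta W_{N-1}},
\]
where $\mathcal Q$ is the multiplicity space of $\bigotimes_cV_{j_c}$ in $\cK_{N-1}$. The states of $\cK_{N-1}$ with the spins required by $\mathsf F_s$ have weight
\[
\prod_c\Tr_{V_{j_c}}e^{-\beta x_cJ_3}\cdot\Tr_{\mathcal Q}e^{-\beta W_{N-1}}.
\]
The first factor is at least $\prod_cd_{j_c}\ge\dim I_s$. Summing over $N\ge1$ proves \eqref{two}.

Since $\sum_s\PP(\mathsf F_s)\le1$, the Borel-Cantelli lemma applies. Almost surely on $\mathsf A$, only finitely many labels are occupied, and only finitely many labels have all their cells empty. These statements are incompatible, because cells are finite and $\cS$ is infinite.
\end{proof}

We use two standard facts. The modular automorphisms of a semifinite algebra are inner \cite[Thm.~VIII.3.14]{Tak03}. For a factor, the nonzero part of the Connes invariant $\mathrm S(\cM)$ is a closed subgroup of $\mathbb R_{>0}$. It contains $e^{-\beta x}$ if $x$ lies in the spectrum of $\alpha$ on $P\cM P$ for every nonzero invariant projection $P\in\cM$ \cite[Thm.~3.2.1]{Con73}. This subgroup is $q^{\mathbb Z}$ for type III$_q$ with $0<q<1$, and it is $\mathbb R_{>0}$ for type III$_1$.

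\begin{lemma}\label{connes}
Suppose that $x_c>0$ and that, with probability $p>0$, infinitely many cells of colour $c$ are excited. Then $\cM$ is not semifinite. If $\cM$ is a factor, then $e^{-\beta x_c}\in\mathrm S(\cM)$.
\end{lemma}
\begin{proof}
Choose disjoint finite ordered sets $\mathcal T_1,\mathcal T_2,\dots$ of cells of colour $c$, each containing an excited cell with probability at least $p/2$. For $v\in\mathcal T_k$, let $\Pi_v$ be the projection onto the event that $v$ is the first excited cell of $\mathcal T_k$. Let $w_v$ be the partial isometry in the polar decomposition of the total $SU(2)$ raising operator of $v$. It commutes with all $K_s$, $W_{v'}$ and $\mathsf j_{v'}$, and it raises $L_v$ by one. Hence
\[
u_k=\sum_{v\in\mathcal T_k}w_v\Pi_v
\]
is a partial isometry with $\alpha_t(u_k)=e^{ix_ct}u_k$. By \eqref{G}, the weights within a multiplet of nonzero spin are proportional to $e^{-\beta x_cL_v}$. The top vector, which is the only one annihilated by $w_v$, carries at most half of the total. Thus $\omega(u_k^*u_k)\ge p/4$.

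Next we show that
\begin{equation}\label{central}
[u_k,A]\Omega\to0\qquad\text{for all }A\in\cM .
\end{equation}
Choose a local $A'$ with $\|(A-A')\Omega\|<\varepsilon$. It commutes with $u_k$ for large $k$. Moreover,
\[
u_k\Omega=\mathcal J\Delta^{1/2}u_k^*\Omega=e^{\beta x_c/2}\mathcal Ju_k^*\mathcal J\Omega,
\]
and $\mathcal Ju_k^*\mathcal J$ is a contraction in $\cM'$. So $\|[u_k,A]\Omega\|\le(1+e^{\beta x_c/2})\varepsilon$ for large $k$, which proves \eqref{central}.

If $\alpha_t$ is implemented by a unitary $A\in\cM$, then $[u_k,A]=(e^{-ix_ct}-1)Au_k$. Since $\|u_k\Omega\|^2\ge p/4$, equation \eqref{central} forces $e^{ix_ct}=1$. Hence the flow is not inner, and $\cM$ is not semifinite.

Let $\cM$ be a factor and $P\neq0$ an invariant projection. Every weak limit point of $u_k^*u_k$ commutes with the local observables. It is therefore a scalar, and this scalar is at least $p/4$. By \eqref{central}, $Pu_kP\Omega-u_kP\Omega\to0$. It follows that
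\[
\liminf_k\|Pu_kP\Omega\|^2\ge\tfrac p4\,\omega(P)>0 .
\]
For large $k$, the operator $Pu_kP$ is thus a nonzero eigenoperator of frequency $x_c$ in $P\cM P$.
\end{proof}

\begin{theorem}\label{type}
Let $\cS$ be infinite, $\kappa=0$ and all $x_c>0$. For every KMS state, $\cM$ is of type III. For an extremal KMS state, $\cM$ is a factor of type III$_q$ with $0<q\le1$, and $e^{-\beta x_c}\in\mathrm S(\cM)$ for at least one colour $c$.
\end{theorem}
\begin{proof}
By Lemma \ref{excited}, some colour satisfies the hypothesis of Lemma \ref{connes}. So no KMS state has a semifinite algebra. If $P\ne0$ is a central projection of $\cM$, then $\omega(P\,\cdot)/\omega(P)$ is a KMS state with algebra $P\cM$. Hence $\cM$ has no semifinite summand.

A nontrivial central projection would also decompose $\omega$ into two different KMS states. Extremal states are therefore factor states, and Lemma \ref{connes} applies to them.
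\end{proof}
A vector in the doubled Fock space would generate a type I algebra. The thermal vacuum of an interacting translation flow therefore lies outside that space, although on each $\cN_B$ it has the doubled form \eqref{TFD}.

\section{Equilateral tetrahedra at finite $\beta$}\label{s4}
We now take Example \ref{regular} with $n=4$ and $R=1$. Let $\kappa=0$, $x_c>0$ and $U_c(y)=\lambda_cy$ with $\lambda_c>0$. The labels are $(j,j,j,j)$. With $d=2j+1$, we have $\dim I_s=d$ and $\dim\cH_s=d^5$.

Every cell contains one label. By Theorem \ref{exist} there is exactly one KMS state, and $\Omega=\bigotimes_j\Omega_j$, where $\Omega_j$ is \eqref{TFD} with empty boundary. Let $S_j$ be the entanglement entropy of $\Omega_j$ between the two copies. We write $H$, $N$, $Y_c$ and $L_c$ for the operators of the spin-$j$ sector, and $\braket{\cdot}$ for its Gibbs expectation.

We rescale the row lengths of $Y_c$ to a step function,
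\[
\ell_c(r)=d^{-2}\,Y_{c,\lceil rd\rceil},\qquad 0<r\le1,
\]
so that $N=d^3\int_0^1\ell_c$. The limiting profiles will be
\begin{equation}\label{profile}
\ell_c^*(r)=\frac1{\lambda_c}\Bigl(x_c\bigl(\tfrac12-r\bigr)+t_c\Bigr)_+,\qquad \int_0^1\ell_c^*=\nu,\qquad \sum_ct_c=0 .
\end{equation}
These conditions have a unique solution with $\nu>0$. Indeed, the middle one makes $t_c$ a continuous, strictly increasing function of $\nu$, which runs from $-x_c/2$ to $\infty$.

\begin{theorem}\label{shape}
For fixed $\beta$, $x_c$ and $\lambda_c$, as $j\to\infty$,
\[
\braket{\|\ell_c-\ell_c^*\|_{L^2}^2}=O(d^{-1}),\qquad
\braket N=\nu d^3+O(d^{5/2}),\qquad
S_j=2\nu d^3\log d+O(d^3).
\]
Moreover, $e^{-\beta x_c}\in\mathrm S(\cM)$ for every colour $c$. In particular, $\cM$ is of type III$_1$ whenever some ratio $x_c/x_{c'}$ is irrational.
\end{theorem}
\begin{proof}
Below, $C$ denotes constants independent of $j$. Let
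\[
\mathcal E(\ell)=\sum_c\int_0^1\Bigl[\frac{\lambda_c}2\ell_c^2-x_c\bigl(\tfrac12-r\bigr)\ell_c\Bigr]dr .
\]
Suppose that the $\ell_c$ are nonnegative and have a common integral. Subtracting $\sum_ct_c\int\ell_c=0$ and completing the square gives
\begin{equation}\label{convex}
\mathcal E(\ell)\ge\mathcal E^*+\sum_c\frac{\lambda_c}2\|\ell_c-\ell_c^*\|^2,\qquad
\mathcal E^*=\mathcal E(\ell^*)=-\sum_c\frac{\lambda_c}2\|\ell_c^*\|^2 .
\end{equation}

\emph{Lower bound on the energy.} For a diagram with $N$ boxes and at most $d$ rows,
\[
\sum_{b\in Y}\ct(b)=\frac12\sum_iY_i^2-\sum_i\bigl(i-\tfrac12\bigr)Y_i\ge\frac12\sum_iY_i^2-dN .
\]
The entries in row $i$ of a semistandard tableau are at least $i$. The lowest value of $L_c$ on $\mathbb S_{Y_c}$ is therefore $\sum_i(i-1-j)Y_{c,i}=-d^4\int(\frac12-r)\ell_c$. Thus
\[
\delta_c=d^{-4}L_c+\int_0^1\bigl(\tfrac12-r\bigr)\ell_c\,dr\ge0 .
\]
Together with \eqref{convex}, this gives
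\begin{equation}\label{lower}
H\ge d^4(\mathcal E^*+\mathcal D)-CN,\qquad
\mathcal D=\sum_c\Bigl[\frac{\lambda_c}2\|\ell_c-\ell_c^*\|^2+x_c\delta_c\Bigr]\ge0 .
\end{equation}

\emph{A trial state.} Label the one-particle modes by $f=(i_1,\dots,i_4,\iota)$. Here $i_c-1-j$ is the weight in colour $c$, and $\iota$ runs over a basis of $I_s$. Let $\bar\ell_{c,i}$ be the mean of $\ell_c^*$ on $((i-1)/d,i/d]$. Take the product of geometric distributions with mean occupations
\[
n_f=\nu d^2\prod_c\frac{\bar\ell_{c,i_c}}{\nu d}\le Cd^{-2}.
\]
Their sum is $\nu d^3$, and the sum at fixed $i_c=i$ is $d^2\bar\ell_{c,i}$. The entropy is at least $-\sum_fn_f\log n_f\ge2\nu d^3\log d-Cd^3$.

Let $f^c$ denote the indices of $f$ other than $i_c$, and put $n_{f^c}=\sum_{i_c}n_f\le C/d$. By Lemma \ref{closure} and Wick's theorem, the mean interaction energy of colour $c$ is
\[
\frac{\lambda_c}{2d}\Bigl[\sum_i(d^2\bar\ell_{c,i})^2+\sum_{f^c}n_{f^c}^2\Bigr].
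\]
The last sum is $O(d^2)$. Since the $\ell_c^*$ are Lipschitz, the total trial energy is $d^4\mathcal E(\bar\ell)+O(d)=d^4\mathcal E^*+O(d^3)$.

\emph{Comparison.} All expectations in the Gibbs state are finite by \eqref{tail}. This state minimizes the free energy, and its entropy is $S_j$. Put $\bar\nu=\braket N/d^3$. Comparing \eqref{lower} with the trial state, we obtain
\begin{equation}\label{compare}
0\le d\braket{\mathcal D}\le\frac1\beta\Bigl(\frac{S_j}{d^3}-2\nu\log d\Bigr)+C(1+\bar\nu).
\end{equation}
Among states of $d^5$ modes with a given mean particle number, the entropy is maximized by identical geometric distributions. Hence
\begin{equation}\label{entropy}
S_j/d^3\le\bar\nu+\bar\nu\log(1+d^2/\bar\nu)\le2\bar\nu\log d+\bar\nu+1 .
\end{equation}
We also have $|\bar\nu-\nu|\le C\braket{\mathcal D}^{1/2}$. Inserting these two bounds into \eqref{compare} gives, for $d\ge2$,
\[
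d\braket{\mathcal D}\le C\braket{\mathcal D}^{1/2}\log d+C .
\]
So $\braket{\mathcal D}=O(d^{-1})$ and $\bar\nu=\nu+O(d^{-1/2})$. The lower bound on $S_j$ now follows from \eqref{compare}, and the upper bound from \eqref{entropy}.

\emph{The type.} Since $\braket{\mathcal D}\to0$, the variable $L_c/d^4$ converges in probability to $-\int(\frac12-r)\ell_c^*$. This number is negative, because $\ell_c^*$ is nonincreasing and not constant. The cell of colour $c$ and spin $j$ is therefore excited with probability tending to one. The unique KMS state is extremal, so $\cM$ is a factor, and Lemma \ref{connes} applies to every colour. If $x_c/x_{c'}$ is irrational, then $e^{-\beta x_c}$ and $e^{-\beta x_{c'}}$ generate a dense subgroup of $\mathbb R_{>0}$.
\end{proof}

\begin{example}
For a diagonal translation with a common coupling, $x_c=x$ and $\lambda_c=\lambda$, all $t_c$ vanish. The limiting diagram is the triangle $\ell^*(r)=\frac x\lambda(\frac12-r)_+$, and
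\[
\braket N\sim\frac{x}{8\lambda}(2j+1)^3,\qquad S_j\sim\frac{x}{4\lambda}(2j+1)^3\log(2j+1).
\]
Both leading terms are independent of $\beta$ and proportional to $1/\lambda$. The state is invariant under $U(I_s)$, so on average no mode holds more than a fraction $1/d$ of the spin-$j$ quanta. The large occupation is therefore not a condensation into a single mode.
\end{example}

\section{Conclusion and discussion}\label{s5}
We have constructed and classified the TFD states of a family of interacting group field theories. The closure constraint turns the melonic interactions into commuting functions of Young diagrams. Equilibrium is then governed by the classical weights \eqref{weights}, and it exists exactly when the interaction compensates the lowest one-particle energy of every label, as expressed by \eqref{crit}.

The squeezed states of \cite{Guo19,AK20} are the zero-coupling case of \eqref{TFD}. For translation flows that case admits no regular KMS state on the full algebra, while every repulsive quartic coupling does. The doubled description is obtained without assuming a split property, because the flow-invariant type I algebras $\cN_B$ are constructed explicitly.

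Several questions are not settled here. We do not know whether a pure translation flow has KMS states when the unmodified interaction \eqref{melon} acts among all labels in rank $n\ge3$, since the cells are then infinite. For $R>1$ in Example \ref{regular}, Theorem \ref{class} reduces phase coexistence to a classical problem, which we have not solved. For commensurate translations we have not decided between type III$_1$ and type III$_q$ with $q<1$. Simplicial interactions, which do not conserve the labels, lie outside our method. Finally, the relation between $\beta$ and gravitational temperatures suggested in \cite{Guo19} remains a proposal. Theorem \ref{shape} shows that in the interacting theory the leading occupation numbers are fixed by the translation and the couplings, so such a relation cannot rest on them alone.

\end{document}
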